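\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theom}{Theorem}[section]
\newtheorem{df}[theom]{Definition}
\newtheorem{lemm}[theom]{Lemma}
\newtheorem{coro}[theom]{Corollary}
\newtheorem{propo}[theom]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title{{\Large\bf PRIMITIVITY OF GROUP ALGEBRAS\\ OF WREATH PRODUCTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{Key words: group algebra; primitive ring; wreath product;
lamplighter group.\\ 2020 MSC: 16S34, 16D60, 20C07, 20E22.}}

\begin{abstract}
We prove that the group algebra of a wreath product $A\wr H$ of non-trivial
countable groups is primitive over every field, provided that $H$ is neither
locally finite nor virtually cyclic. For finite $A$ we decide primitivity for
all countable $H$ and all fields. In particular, for distinct primes $p$ and
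$q$, the two-generator metabelian group $C_{pq}\wr\Z$ has trivial FC center
and a prime semiprimitive group algebra over every field of characteristic
$p$, but none of these algebras is primitive.
\end{abstract}

\section{INTRODUCTION}

A ring is called primitive when some simple module over it is faithful. The
problem of deciding when the group algebra $KG$ of a group $G$ over a field
$K$ is primitive goes back to Kaplansky \cite{Kap}. In this paper we study it
for the restricted wreath products
$A\wr H=\bigl(\bigoplus_{H}A\bigr)\rtimes H$.

A primitive ring is prime and semiprimitive. The first non-trivial primitive
group algebras were found by Formanek and Snider \cite{FS}, and for countable
locally finite groups these two necessary conditions are also sufficient (see
\cite[Chapter 9]{Ps77}). Domanov \cite{Dom77} showed that countability cannot
be omitted. For a non-trivial polycyclic-by-finite group $G$, the algebra $KG$
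is primitive exactly when the FC center $\Delta(G)$ is trivial and $K$ is not
algebraic over a finite field (Domanov \cite{Dom78}, Farkas and Passman
\cite{FP}, Roseblade \cite{Ro73,Ro78}). Other solvable groups were treated by
Passman \cite{Ps73}, Irving \cite{Irv} and Brookes \cite{Bro}. For groups with
many free subgroups there are criteria valid over all fields, beginning with
Formanek's theorem on free products \cite{For}; for recent ones see Abbott and
Dahmani \cite{AD} and Flores \cite{Flo}.

For a wreath product it is natural to induce a simple module from the base
group. This succeeds when the group algebra of the base is semiprimitive
(Proposition \ref{easy}). In characteristic $p$ that algebra can have a large
radical, which kills all such induced modules. It is known that $K[C_p\wr\Z]$
is primitive nevertheless (see \cite[Chapter 9]{Ps77} and
\cite[Example 3.4]{ST}). Our first theorem makes no assumption on the
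structure of $A$ or on the field, and it allows $H$ to be a torsion group.

\begin{theom}\label{ThA}
Let $K$ be a field, $A$ a non-trivial countable group, and $H$ a countably
infinite group which is not virtually cyclic. Let $G=A\wr H$.

$(1)$ If $H$ is not locally finite, then $KG$ is primitive.

$(2)$ If $H$ is locally finite, then $KG$ is primitive if and only if it is
semiprimitive.
\end{theom}

The virtually cyclic groups are a real exception.

\begin{theom}\label{ThB}
Let $K$ be a field of characteristic $p\geq 0$, $A$ a non-trivial finite
group, and $H$ an infinite virtually cyclic group. Let $G=A\wr H$. Then $KG$
is prime and semiprimitive. It is primitive if and only if either $p$ does not
divide $|A|$ or $A$ is a $p$-group.
\end{theom}

Together these results settle the primitivity problem for $A\wr H$ when $A$ is
finite and $H$ is countable (Corollary \ref{list}). The only countable wreath
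products with $H$ infinite for which we give no criterion are those in which
$H$ is virtually cyclic, $A$ is infinite, and the group algebra of the base has
non-zero radical.

The locally finite and polycyclic cases suggest that a semiprimitive group
algebra of a countable group with trivial FC center should be primitive, at
least if the field is large enough. Theorem \ref{ThB} shows that this fails
for a metabelian group on two generators, however large the field is
(Corollary \ref{counter}).

We use Formanek's method in the following form: it is enough to find a
non-zero vector $v$ in a $KG$-module such that every non-zero ideal contains
an element fixing $v$. Think of $H$ as a set of sites and of an element of
$KG$ as an instruction to act on some sites near a marker and then to move the
marker. An instruction with radical coefficients can fix $v$ only if repeating
it takes the marker to infinity. In Section 3 we construct an infinite path for
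the marker, together with disjoint finite sets of sites beside it, a periodic
family of them for each of countably many ideals. The path itself need not be
periodic. In Section 4 we record its steps in a module in such a way that every
wrong step acts as zero. If $H$ is virtually cyclic there is no room beside the
path, and the requirements imposed by different ideals can conflict.

\section{PRELIMINARIES}

Modules are left modules, and $J(S)$ denotes the Jacobson radical of a ring
$S$. From now on $K$ is a field, $A\ne 1$ is a countable group, $H$ is a
countably infinite group, and $G=B\rtimes H$, where
$B=\bigoplus_{y\in H}A_y$ is a direct sum of copies of $A$ and
$hA_yh^{-1}=A_{hy}$. For $X\subseteq H$ we put
$$B_X=\langle A_y\mid y\in X\rangle,\qquad R_X=KB_X,\qquad R=KB.$$
For $r\in R$ and $h\in H$ we write $\cj{h}{r}=hrh^{-1}$.

If $X\cap Y=\emptyset$ then $R_{X\cup Y}=R_X\otimes_K R_Y$. Hence non-zero
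elements of $R_X$ and $R_Y$ commute and have non-zero product. If $X$ and $Y$
are finite, then $hX\cap Y=\emptyset$ for all but finitely many $h\in H$. We
use these two facts repeatedly.

\begin{lemm}\label{ideals}
There are non-zero elements $a_1,a_2,\ldots$ of $R$ such that every non-zero
ideal of $KG$ contains one of them. Moreover, $KG$ is prime.
\end{lemm}

\begin{proof}
Let $I$ be a non-zero ideal. Choose $x=\sum_h r_hh\in I$, where $r_h\in R$ and
$r_1\ne0$, with the least possible number of non-zero terms. Suppose that
$r_g\ne0$ for some $g\ne1$. Take a finite set $X$ with all $r_h\in R_X$, an
element $y\in H$ with $y,gy\notin X$, and $1\ne b\in A_y$. In
$xb-\cj{g}{b}\,x\in I$ the coefficient of $g$ is zero, the coefficient of $1$
is $r_1(b-\cj{g}{b})\ne0$, and no new terms occur. This contradicts
minimality, so $I\cap R\ne0$.

Let $K_0$ be the prime field of $K$. Choose
$0\ne r=\sum_{i=1}^m\lambda_ir_i\in I\cap R$, where $\lambda_i\in K$ and
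$r_i\in K_0B$, with $m$ minimal. Then both the $\lambda_i$ and the $r_i$ are
linearly independent over $K_0$. Take a finite $X$ with all $r_i\in R_X$, and
$g\in H$ with $gX\cap X=\emptyset$. If $m>1$, then
$$r\cdot\cj{g}{r_1}-r_1\cdot\cj{g}{r}
=\sum_{i=2}^m\lambda_i\bigl(r_i\cdot\cj{g}{r_1}-r_1\cdot\cj{g}{r_i}\bigr)$$
is a non-zero element of $I\cap R$, because
$r_i\otimes r_1\ne r_1\otimes r_i$ for $i\geq2$. This is impossible, so $m=1$.
Thus we may take for the $a_n$ an enumeration of $K_0B\setminus\{0\}$.

Finally, if ideals $I$ and $I'$ contain $a_m$ and $a_n$ respectively, then
$II'$ contains $a_m\cdot\cj{g}{a_n}$, which is non-zero for a suitable $g$.
\end{proof}

We fix such a sequence and put $I_n=KGa_nKG$.

\begin{propo}[See \cite{For}]\label{For}
The algebra $KG$ is primitive if and only if some $KG$-module contains a vector
$v\ne0$ with $v\in I_nv$ for all $n\geq1$. In a faithful simple module, every
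vector $v$ satisfies $v\in Iv$ for every non-zero ideal $I$.
\end{propo}

\begin{proof}
Given such a vector, the cyclic module $KGv$ has a simple quotient. No $I_n$
kills the image of $v$, so this quotient is faithful. Conversely, if $M$ is
faithful and simple and $0\ne v\in M$, then $Iv=IM=M$ for every ideal $I\ne0$.
\end{proof}

We shall need restricted tensor products. Let $(Y_k)$ be a countable family of
pairwise disjoint finite subsets of $H$, and let $N_k$ be an $R_{Y_k}$-module
with a distinguished vector $n_k\ne0$. Denote by $\bigotimes_k(N_k,n_k)$ the
direct limit of the tensor products of finitely many $N_k$, under the
injections given by tensoring with the vectors $n_k$. It is an $R$-module, on
which $B_{Y_k}$ acts through the factor $N_k$ and \emph{$A_y$ acts trivially
for every $y\notin\bigcup_kY_k$}. A pure tensor whose factors are all non-zero,
and almost all distinguished, is non-zero.

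\begin{propo}\label{easy}
If $J(R)=0$ then $KG$ is primitive.
\end{propo}

\begin{proof}
The non-zero ideal $I_n\cap R$ of $R$ contains an element $x_n$ such that
$1-x_n$ has no left inverse in $R$. Conjugating these elements successively by
elements of $H$, we may assume that $x_n\in R_{Y_n}$, where the $Y_n$ are
finite and pairwise disjoint. Let $N_n=R_{Y_n}/R_{Y_n}(1-x_n)$, and let
$v_n\ne0$ be the image of $1$. In $N=\bigotimes_n(N_n,v_n)$ the vector
$z=\bigotimes_nv_n$ is fixed by every $x_n$. Apply Proposition \ref{For} to
$1\otimes z\in KG\otimes_RN$.
\end{proof}

The next two facts are standard (see \cite[Chapter 7]{Ps77}); we recall the
short arguments.

\begin{lemm}\label{basic}
$(1)$ If $H$ is locally finite then $J(R)\subseteq J(KG)$.

$(2)$ Let $t\in H$ have infinite order, and let $x=rt$ with $r\in R$. If $1-x$
has a left inverse in $KG$, then $x$ is nilpotent.
\end{lemm}

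\begin{proof}
(1) Since $J(R)$ is invariant under $H$, the set $J(R)KG$ is an ideal. Each of
its elements lies in $J(R)K[BH_0]$ for some finite subgroup $H_0$. A simple
$K[BH_0]$-module is finitely generated over $R$, so by Nakayama's lemma it is
killed by the ideal $J(R)K[BH_0]$. Hence $J(R)KG$ is quasi-regular.

(2) Projecting onto $K[B\langle t\rangle]$, we may suppose that
$y(1-x)=1$, where $y=\sum_jy_j$ with $y_j\in Rt^j$. Comparison of degrees gives
$y_j=0$ for $j<0$ and $y_j=x^j$ for $j\geq0$. The sum is finite, so $x$ is
nilpotent.
\end{proof}

\section{TRACKS IN CAYLEY GRAPHS}

In this section $H$ is neither locally finite nor virtually cyclic. We first
find a path in $H$ which has room beside it.

\begin{df}\label{track}
A sequence $(h_k)_{k\in\Z}$ in $H$ is a track if it satisfies the following
conditions.

{\rm (T1)} The set $S$ of steps $s_k=h_k^{-1}h_{k+1}$ is finite.

{\rm (T2)} For each finite $F\subseteq H$ there is an integer $\rho\geq1$ such
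that $h_k^{-1}h_j\notin F$ whenever $|j-k|>\rho$.

{\rm (T3)} For each finite $F\subseteq H$ there is a finite $D\subseteq H$ such
that, for every $k$, we have $D\not\subseteq\bigcup_jh_k^{-1}h_jF$.
\end{df}

\begin{lemm}\label{exist}
Let $X_0$ be a non-empty finite subset of $H$. There are a track $(h_k)$ and a
finite set $E\subseteq H\setminus X_0$ such that

{\rm (i)} the sets $h_k(X_0\cup E)$, $k\in\Z$, are pairwise disjoint;

{\rm (ii)} $E$ has $2|S|$ subsets none of which contains another.
\end{lemm}

\begin{proof}
Suppose first that $H$ has an element $t$ of infinite order. Take any
two-element set $E$ disjoint from $X_0$, and put $h_k=t^{Lk}$, with $L$ so
large that (i) holds. Then $|S|=1$, and (ii), (T1) and (T2) are clear. Since
$\langle t\rangle$ has infinite index, (T3) holds with $D=\{d\}$ for any
$d\notin\langle t\rangle F$.

Otherwise $H$ is a torsion group. It has an infinite finitely generated
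subgroup $H_0\supseteq X_0$, which is not virtually cyclic. Fix a word metric
on $H_0$, and let $U(r)$ be the ball of radius $r$ about $1$. A finitely
generated group which is not virtually cyclic satisfies
\begin{equation}\label{growth}
|U(r)|\geq r^2/2\qquad(r=1,2,\ldots)
\end{equation}
(Justin \cite{Jus}, Wilkie and van den Dries \cite{WD}). By K\"onig's lemma the
Cayley graph of $H_0$ contains a geodesic $(g_i)_{i\in\Z}$. Take $r$ with
$X_0\subseteq U(r)$, and put
$$h_k=g_{(2r+1)k},\qquad E=U(r)\setminus X_0.$$
The element $h_k^{-1}h_j$ has length $(2r+1)|j-k|$. This gives (i), (T1) and
(T2). We have $|S|\leq|U(1)|^{2r+1}$, whereas $E$ has at least
$2^{\lfloor|E|/2\rfloor}$ subsets of cardinality $\lfloor|E|/2\rfloor$. By
(\ref{growth}), condition (ii) holds when $r$ is large.

For (T3), choose $c$ with $F\cap H_0\subseteq U(c)$. If $U(m)$ meets
$h_k^{-1}h_jF$, then $|j-k|\leq m+c$. Thus $\bigcup_jh_k^{-1}h_jF$ contains at
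most $(2m+2c+1)|F|$ elements of $U(m)$. By (\ref{growth}) we can take $D=U(m)$
with $m$ large.
\end{proof}

Fix $X_0$, $(h_k)$ and $E$ as in the lemma. We label the track by its steps and
by the period-doubling sequence. For $k\ne0$ let $b_k\in\{0,1\}$ be the parity
of the $2$-adic valuation of $k$, and let $b_0=0$. Put
$$c_k=(s_k,b_k)\in S\times\{0,1\}.$$

\begin{lemm}\label{phase}
If $b_{k+i}=b_{l+i}$ for $0\leq i<2^{j+1}$, then $k\equiv l\pmod{2^j}$.
\end{lemm}

\begin{proof}
Suppose that $k-l$ has valuation $r<j$. For some $i$ with $0\leq i<2^{r+2}$,
the integer $k+i$ has valuation $r+1$. Then $l+i$ has valuation $r$, and so
$b_{k+i}\ne b_{l+i}$.
\end{proof}

We now place translates of given finite sets beside the track, at positions
which can be read from the labels.

\begin{propo}\label{layout}
Let $X_1,X_2,\ldots$ be non-empty finite subsets of $H$. There are pairwise
disjoint sets $Z_1,Z_2,\ldots\subseteq\Z$, elements $d_m\in H$ for
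$m\in\bigcup_nZ_n$, and positive integers $L_1,L_2,\ldots$ with the following
properties.

$(1)$ The sets $h_k(X_0\cup E)$ $(k\in\Z)$ and $h_md_mX_n$
$(n\geq1,\ m\in Z_n)$ are all pairwise disjoint.

$(2)$ For each $n\geq1$ and $k\in\Z$ one can select
$m=m_n(k)\in Z_n\cap[k,k+L_n)$ so that $m-k$ and $d_m$ depend only on $n$ and
the word $c_kc_{k+1}\cdots c_{k+L_n-1}$.
\end{propo}

\begin{proof}
Put $F_0=X_0\cup E$ and $j_0=0$. Suppose that a finite set $F_{n-1}$ and an
integer $j_{n-1}$ have been chosen, and that all sets placed so far lie in
$\bigcup_jh_jF_{n-1}$. Apply (T3) to $F=F_{n-1}X_n^{-1}$ to obtain a finite set
$D$, and order $D$ linearly. Put $F_n=F_{n-1}\cup DX_n$. By (T2) choose $\rho$
such that
\begin{equation}\label{far}
h_mF_n\cap h_jF_n=\emptyset\qquad\mbox{whenever } |j-m|>\rho .
\end{equation}
Choose $j_n>j_{n-1}$ with $2^{j_n}>\rho$, and let
$$Z_n=\{m\in\Z\mid m\equiv2^{j_n-1}\pmod{2^{j_n}}\},\qquad L_n=3\cdot2^{j_n}.$$
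The sets $Z_n$ are disjoint, since their elements have different valuations.

For $m\in Z_n$ let $d_m$ be the first $d\in D$ such that $dX_n$ is disjoint
from all the sets $h_m^{-1}h_jF_{n-1}$. It exists by the choice of $D$. Then
$h_md_mX_n$ avoids all the earlier sets. It lies in $h_mF_n$, so by
(\ref{far}) it also avoids the sets belonging to the other elements of $Z_n$.
This gives (1).

By (\ref{far}), only indices $j$ with $|j-m|\leq\rho$ affect the choice of
$d_m$. Hence $d_m$ is determined by $s_{m-\rho},\ldots,s_{m+\rho-1}$. Let
$m=m_n(k)$ be the least element of $Z_n$ with $m\geq k+\rho$. By Lemma
\ref{phase} the word in (2) determines $k$ modulo $2^{j_n}$, and hence
determines $m-k$. Since $k\leq m-\rho$ and $m+\rho<k+L_n$, it also determines
$d_m$.
\end{proof}

\section{PROOF OF THEOREMS}

\begin{proof}[Proof of Theorem \ref{ThA}]
(2): A primitive ring is semiprimitive. Conversely, if $J(KG)=0$ then $J(R)=0$
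by Lemma \ref{basic} (1), and Proposition \ref{easy} applies.

(1): By Proposition \ref{easy} we may assume that $J(R)$ contains an element
$\xi_0\ne0$. For $n\geq1$, multiplying $\xi_0$ by a suitable conjugate of $a_n$
gives a non-zero element $\xi_n\in I_n\cap J(R)$. For each $n\geq0$ choose a
non-empty finite set $X_n$ with $\xi_n\in R_{X_n}$. Let
$$V_n=R_{X_n}/R_{X_n}\xi_n^2,$$
and let $w_n$ and $u_n$ be the images of $1$ and $\xi_n$. An equation
$\xi_n=r\xi_n^2$ with $r\in R$ would give $\xi_n=0$, since $1-r\xi_n$ is a
unit. Therefore
\begin{equation}\label{wu}
\xi_nw_n=u_n\ne0,\qquad \xi_nu_n=0 .
\end{equation}

Apply Lemma \ref{exist} and Proposition \ref{layout} to these sets $X_n$.
Choose pairwise incomparable subsets $E_c\subseteq E$, indexed by
$c\in S\times\{0,1\}$. Fix $1\ne a\in A$, write $a_{(e)}$ for its copy in
$A_e$, and put
$$\sigma_c=\prod_{e\in E_c}(1-a_{(e)})\in R_{E_c}\setminus\{0\}.$$

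For each $k\in\Z$ we define a finite set $Y_k$, an $R_{Y_k}$-module $N_k$, and
vectors $p_k,q_k\in N_k$. If $k$ lies in no $Z_n$, let
$$Y_k=E_{c_k}\cup X_0,\qquad N_k=R_{E_{c_k}}\otimes V_0,\qquad
p_k=1\otimes w_0,\qquad q_k=\sigma_{c_k}\otimes u_0 .$$
If $k\in Z_n$, let
$$Y_k=E_{c_k}\cup X_0\cup d_kX_n,\qquad
N_k=R_{E_{c_k}}\otimes V_0\otimes V_n,$$
$$p_k=1\otimes(w_0\otimes u_n+u_0\otimes w_n),\qquad
q_k=\sigma_{c_k}\otimes u_0\otimes u_n,$$
where $\cj{d_k}{r}$ acts on the last factor as $r$ does, for $r\in R_{X_n}$.
The unions defining $Y_k$ are disjoint unions. By (\ref{wu}),
\begin{equation}\label{two}
\xi_0\sigma_{c_k}p_k=q_k\ne0\quad(k\in\Z),\qquad
(\cj{d_k}{\xi_n})\sigma_{c_k}p_k=q_k\quad(k\in Z_n).
\end{equation}

The sets $h_kY_k$ are pairwise disjoint. Regard $N_k$ as an
$R_{h_kY_k}$-module, with $\cj{h_k}{r}$ acting as $r$, and let $N$ be the
restricted tensor product of these modules, with distinguished vectors $q_k$
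for $k<0$ and $p_k$ for $k\geq0$. It contains the non-zero vectors
$$z_k=\Bigl(\bigotimes_{j<k}q_j\Bigr)\otimes
\Bigl(\bigotimes_{j\geq k}p_j\Bigr)\qquad(k\in\Z).$$
Let $M=\prod_{h\in H}(h^{-1}\otimes N)$ be the coinduced $KG$-module. Its
elements are arbitrary formal sums, and the action is given termwise by
$$g(h^{-1}\otimes z)=gh^{-1}\otimes z,\qquad
r(h^{-1}\otimes z)=h^{-1}\otimes(\cj{h}{r})z\qquad(g\in H,\ r\in R).$$
Put $v_k=h_k^{-1}\otimes z_k$. The $h_k$ are distinct, so $v=\sum_{k\in\Z}v_k$
is a non-zero element of $M$. From (\ref{two}) we obtain
\begin{equation}\label{move}
s_k^{-1}\xi_0\sigma_{c_k}v_k=v_{k+1}\quad(k\in\Z),\qquad
s_k^{-1}(\cj{d_k}{\xi_n})\sigma_{c_k}v_k=v_{k+1}\quad(k\in Z_n).
\end{equation}
On the other hand,
\begin{equation}\label{kill}
\sigma_c\,(h_k^{-1}\otimes N)=0\qquad\mbox{if } c\ne c_k .
\end{equation}
Indeed, there is $e\in E_c\setminus E_{c_k}$. By Proposition \ref{layout} (1),
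the element $h_ke$ lies in none of the sets $h_jY_j$, so $A_{h_ke}$ acts
trivially on $N$.

Now fix $n\geq1$ and write $L=L_n$. Let $\Omega$ be the finite set of all words
$c_k\cdots c_{k+L-1}$, $k\in\Z$. For such a word $\omega$ put $m=m_n(k)$ and
$$x_\omega=(s_{k+L-1}^{-1}\eta_{L-1}\sigma_{c_{k+L-1}})\cdots
(s_{k+1}^{-1}\eta_1\sigma_{c_{k+1}})(s_k^{-1}\eta_0\sigma_{c_k}),$$
where $\eta_{m-k}=\cj{d_m}{\xi_n}$ and all other $\eta_i$ equal $\xi_0$. By
Proposition \ref{layout} (2), this element depends only on $\omega$. It belongs
to $I_n$.

Let $l\in\Z$. If $c_l\cdots c_{l+L-1}=\omega$, then $x_\omega v_l=v_{l+L}$ by
(\ref{move}). Otherwise let $i$ be least with $c_{l+i}\ne c_{k+i}$. The $i$
rightmost factors of $x_\omega$ carry $v_l$ into $h_{l+i}^{-1}\otimes N$, and
the next factor kills this subspace by (\ref{kill}). Thus $x_\omega v_l=0$.
Consequently $x=\sum_{\omega\in\Omega}x_\omega\in I_n$ satisfies
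$xv_l=v_{l+L}$ for every $l$, and so $xv=v$. By Proposition \ref{For}, $KG$ is
primitive.
\end{proof}

For Theorem \ref{ThB} we need the following obstruction. Here we take
$H=\langle t\rangle$ infinite cyclic and index the copies of $A$ by the
integers.

\begin{lemm}\label{obst}
Let $K$ have characteristic $p>0$, and let $A$ be a finite group whose order is
divisible by $p$ but is not a power of $p$. Then $K[A\wr\Z]$ is not primitive.
\end{lemm}

\begin{proof}
The radical $J(KA)$ is non-zero and nilpotent. Since $A$ is not a $p$-group,
$KA$ has a non-trivial simple module. Every simple module of the Frobenius
algebra $KA$ is isomorphic to a minimal left ideal. Let $T_0$ and $T_1$ be
minimal left ideals which are respectively trivial and non-trivial as modules,
and choose $0\ne\tau_i\in T_i$. Lift the central idempotent of $KA/J(KA)$
belonging to the trivial module to an idempotent $e_0\in KA$, and put
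$e_1=1-e_0$. Then
\begin{equation}\label{sep}
e_{1-i}T_i=0\qquad(i=0,1).
\end{equation}
Write $e_{i,y}$ and $\tau_{i,y}$ for the copies of these elements in $KA_y$.

Suppose that $M$ is a faithful simple $KG$-module. For $\theta\in\{0,1\}^{\Z}$
and finite $X\subseteq\Z$ put $e_{\theta,X}=\prod_{y\in X}e_{\theta(y),y}$. Say
that $u\in M$ is \emph{visible at} $\theta$ if $e_{\theta,X}u\ne0$ for every
finite $X$. For fixed $X$ the distinct idempotents $e_{\theta,X}$ have sum $1$,
so by compactness every non-zero vector is visible at some $\theta$. For fixed
$\theta$ these idempotents decrease as $X$ grows. Hence, if a finite sum is
visible at $\theta$, then so is one of its terms. Fix $0\ne v\in M$ and a
sequence $\theta$ at which $v$ is visible.

By Proposition \ref{For}, $v=xv$ for some $x$ in the ideal generated by
$J(KA_0)$. For some integer $C\geq1$, the element $x$ is a finite sum of terms
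$rt^j$ with $r\in J(KA_y)R$ and $|j|,|y|\leq C$. Substitute $v=xv$ repeatedly,
each time selecting a term visible at $\theta$. We obtain integers
$n_0=0,n_1,\ldots$ and $y_0,y_1,\ldots$, and elements $r_k\in J(KA_{y_k})R$,
such that $|n_{k+1}-n_k|\leq C$, $|y_k-n_k|\leq C$, and
\begin{equation}\label{chain}
r_0r_1\cdots r_{k-1}t^{n_k}v\ \mbox{ is visible at }\theta\mbox{ for every }k.
\end{equation}
Each $J(KA_y)R$ is a nilpotent ideal of $R$, so no integer occurs infinitely
often among the $y_k$. Thus $|n_k|\to\infty$. As the steps are bounded, $n_k$
tends either to $+\infty$ or to $-\infty$. By symmetry assume the former.

We claim that for $i\in\{0,1\}$ and $L\geq1$ there is an integer $D(i,L)$ such
that, for every $k$, the sequence $\theta$ has $L$ consecutive entries equal to
$i$, beginning within distance $D(i,L)$ of $n_k$. To see this, put
$$P_j=R\,\tau_{i,j}\tau_{i,j+1}\cdots\tau_{i,j+L-1}\qquad(j\in\Z).$$
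These are non-zero left ideals of $R$, and $\sum_jP_jKG$ is an ideal of $KG$.
By Proposition \ref{For} there is $D$ with $v\in\sum_{|j|\leq D}P_jM$. Since
the $P_j$ are left ideals, the vector in (\ref{chain}) lies in
$\sum_{|j-n_k|\leq D}P_jM$. Therefore one of these subspaces $P_jM$ contains a
vector visible at $\theta$. By (\ref{sep}), $e_{1-i,y}P_j=0$ for
$j\leq y<j+L$. Hence $\theta(y)=i$ for all these $y$, which proves the claim.

Every non-negative integer is within distance $C$ of some $n_k$. Put
$L=2(C+D(0,1))+1$. The claim for $(0,1)$ shows that $\theta$ takes the value
$0$ on every set of $L$ consecutive non-negative integers. The claim for
$(1,L)$, with $k$ large, gives such a set on which $\theta$ is identically $1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $\langle t\rangle$ be an infinite cyclic normal subgroup of finite index in
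$H$, and choose a finite set $T$ such that $H$ is the disjoint union of the
sets $t^kT$, $k\in\Z$.

The algebra $KG$ is prime by Lemma \ref{ideals}. If $J(KG)\ne0$, the same lemma
gives $0\ne r\in J(KG)\cap R_X$ for some finite $X$. Choose $m\geq1$ such that
the sets $t^{mk}X$, $k\in\Z$, are pairwise disjoint. Then $rt^m\in J(KG)$ is
not nilpotent, contrary to Lemma \ref{basic} (2). Thus $KG$ is semiprimitive.

If $p$ does not divide $|A|$, then $R$ is a directed union of
finite-dimensional semisimple algebras. Hence $J(R)=0$, and $KG$ is primitive
by Proposition \ref{easy}.

Suppose that $A$ is a $p$-group. For $m\geq1$ let
$T(m)=T\cup tT\cup\cdots\cup t^{m-1}T$, and let $\beta_m$ be the sum of all
elements of the finite $p$-group $B_{T(m)}$. The element $x=\beta_1t$ satisfies
$x^m=\beta_mt^m\ne0$. By Lemma \ref{basic} (2), the image $v$ of $1$ in
$KG/KG(1-x)$ is non-zero. It is fixed by all powers of $x$. Each $I_n$ meets
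some $R_{T(m)}$ non-trivially, and every non-zero ideal of $R_{T(m)}$ contains
$\beta_m$. Hence $x^m\in I_n$, and $KG$ is primitive by Proposition \ref{For}.

In the remaining case consider the normal subgroup
$G_0=B\langle t\rangle\cong A^{|T|}\wr\Z$, which has finite index in $G$. If
$KG$ had a faithful simple module, then by Clifford's theorem its restriction
to $G_0$ would be a direct sum of finitely many simple modules. Their
annihilators have zero intersection and $KG_0$ is prime, so one of them would
be faithful. This contradicts Lemma \ref{obst}.
\end{proof}

We can now give the complete answer for finite $A$.

\begin{coro}\label{list}
Let $K$ be a field of characteristic $p\geq0$, $A$ a non-trivial finite group
and $H$ a countable group. Then $K[A\wr H]$ is primitive if and only if $H$ is
infinite and at least one of the following holds:

$(1)$ $p$ does not divide $|A|$;

$(2)$ $A$ is a $p$-group and $H$ is not locally finite;

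$(3)$ $H$ is neither locally finite nor virtually cyclic.
\end{coro}

\begin{proof}
If $H$ is finite, then $A\wr H$ is a non-trivial finite group and its group
algebra is not prime. Let $H$ be infinite. If (1) holds, then $J(R)=0$ and
Proposition \ref{easy} applies. Suppose that $p$ divides $|A|$. Then $R$ has
the non-zero nilpotent ideal $J(KA_y)R$ for each $y\in H$, so by Lemma
\ref{basic} (1) the algebra is not primitive when $H$ is locally finite. The
other cases are Theorem \ref{ThA} (1) and Theorem \ref{ThB}.
\end{proof}

A wreath product $A\wr H$ with $A\ne1$ and $H$ infinite has trivial FC center.
Thus Theorem \ref{ThB} also gives the example announced in the introduction.

\begin{coro}\label{counter}
Let $p\ne q$ be primes. The two-generator metabelian group $G=C_{pq}\wr\Z$
satisfies $\Delta(G)=1$. For every field $K$ of characteristic $p$, the algebra
$KG$ is prime and semiprimitive but not primitive.
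\end{coro}

\begin{thebibliography}{99}

\bibitem{AD} C. R. Abbott and F. Dahmani, Property $P_{naive}$ for
acylindrically hyperbolic groups, Math. Z. 291 (2019).

\bibitem{Bro} C. J. B. Brookes, The primitivity of group rings of soluble
groups with trivial periodic radical, J. London Math. Soc. (2) 31 (1985).

\bibitem{Dom77} O. I. Domanov, A prime but not primitive regular ring, Uspekhi
Mat. Nauk 32 (1977).

\bibitem{Dom78} O. I. Domanov, Primitive group algebras of polycyclic groups,
Sibirsk. Mat. Zh. 19 (1978).

\bibitem{FP} D. R. Farkas and D. S. Passman, Primitive Noetherian group rings,
Comm. Algebra 6 (1978).

\bibitem{Flo} F. I. Flores, PHP decompositions and primitivity of group rings,
arXiv:2609.14814.

\bibitem{For} E. Formanek, Group rings of free products are primitive,
J. Algebra 26 (1973).

\bibitem{FS} E. Formanek and R. L. Snider, Primitive group rings, Proc. Amer.
Math. Soc. 36 (1972).

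\bibitem{Irv} R. S. Irving, Some more primitive group rings, Israel J. Math. 37
(1980).

\bibitem{Jus} J. Justin, Groupes et semi-groupes \`a croissance lin\'eaire,
C. R. Acad. Sci. Paris S\'er. A 273 (1971).

\bibitem{Kap} I. Kaplansky, ``Problems in the theory of rings'' revisited,
Amer. Math. Monthly 77 (1970).

\bibitem{Ps73} D. S. Passman, Primitive group rings, Pacific J. Math. 47
(1973).

\bibitem{Ps77} D. S. Passman, The Algebraic Structure of Group Rings,
Wiley-Interscience, New York, 1977.

\bibitem{Ro73} J. E. Roseblade, Group rings of polycyclic groups, J. Pure Appl.
Algebra 3 (1973).

\bibitem{Ro78} J. E. Roseblade, Prime ideals in group rings of polycyclic
groups, Proc. London Math. Soc. (3) 36 (1978).

\bibitem{ST} F. Szechtman and A. Tushev, On infinite groups admitting a
faithful irreducible representation, arXiv:1602.06578.

\bibitem{WD} A. J. Wilkie and L. van den Dries, An effective bound for groups
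of linear growth, Arch. Math. (Basel) 42 (1984).

\end{thebibliography}

\end{document}
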